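\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\newtheorem{MainThm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Mather set of the maximal stretch]{A short proof that the Mather set of the maximal stretch is nowhere dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thurston's maximal stretch between two hyperbolic surfaces is realized on a geodesic lamination. For two negatively curved metrics on a closed manifold, Dai and Knieper replaced this lamination by a Mather set and proved that it is nowhere dense unless the marked length spectra are proportional. Their proof rests on the sub-action theorem of Lopes and Thieullen. We give a short proof that works directly with the two distance functions on the universal cover. It needs no sub-action, orbit equivalence, shadowing or ergodic theorem. We also recover their results on entropy and Lipschitz maps, and we construct their maximally stretching orbit equivalence by an explicit formula.
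\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $g_1$ and $g_2$ be hyperbolic metrics on a closed surface. Thurston \cite{Th98} compared them through the \emph{maximal stretch}
\begin{equation}\label{eq:S}
S(g_1,g_2)=\sup_{[\gamma]}\frac{\ell_{g_2}([\gamma])}{\ell_{g_1}([\gamma])},
\end{equation}
where $\ell_g([\gamma])$ is the length of the closed $g$-geodesic in the nontrivial free homotopy class $[\gamma]$. For distinct points of Teichm\"uller space, he showed that this ratio is realized along a geodesic lamination.

Formula \eqref{eq:S} makes sense for any $g_1,g_2$ in the space $R^-(M)$ of smooth negatively curved metrics on a closed connected manifold $M$ of dimension at least two. Dai and Knieper \cite{DK25} studied what takes the place of the lamination in this setting. Every probability measure $m$ invariant under the geodesic flow $\phi^{g_1}$ has a \emph{geodesic stretch} $I_m(g_1,g_2)$, the average rate at which $g_2$-distance is gained along $g_1$-geodesics. The largest possible rate is $S(g_1,g_2)$, and the measures attaining it are called \emph{maximally stretched}. The closure of the union of their supports is the \emph{Mather set} $\M(g_1,g_2)$, a subset of the unit tangent bundle $S^{g_1}M$.

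The aim of this note is an elementary proof of their main theorem on this set, Theorem \ref{T1} below. Theorems \ref{T2}--\ref{T6} are the next five theorems of their introduction, and we derive them from the same estimates. All six statements are due to Dai and Knieper, and no result of \cite{DK25} is used in our proofs. Throughout, $g_1,g_2\in R^-(M)$ and $S=S(g_1,g_2)$.

\subsection{The topology of the Mather set}\hfill\\
The marked length spectra are \emph{proportional} if $\ell_{g_2}=\lambda\ell_{g_1}$ for some constant $\lambda>0$.

\begin{MainThm}[Theorem \ref{thm:main}]\label{T1}
If the marked length spectra of $g_1$ and $g_2$ are not proportional, then $\M(g_1,g_2)$ is nowhere dense. If they are proportional, then $\M(g_1,g_2)=S^{g_1}M$.
\end{MainThm}

The proof in \cite{DK25} represents the stretch by a H\"older potential built from Busemann functions and applies the theorem of Lopes and Thieullen \cite{LT05} to obtain a sub-action. The sub-action gives an orbit equivalence that rescales time linearly on the Mather set, and this property is then propagated along a dense orbit.

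We look instead at the amount $D(v,t)$ by which the $g_2$-distance gained along a $g_1$-geodesic in time $t$ falls short of $St$. There are three steps.
\begin{enumerate}
\item There is a constant $C$ with $D\ge -C$ everywhere.
\item Cutting an orbit into blocks shows that $D\le C$ on the Mather set, with the same constant.
\item If one closed geodesic is not maximally stretched, then $D$ is unbounded along every ray asymptotic to it. Such rays are dense.
\end{enumerate}
All three steps are proved in full, from the textbook facts (F1)--(F3) of Section \ref{sec:basics}. The argument ends with Section \ref{sec:nowhere}. It shows a little more than Theorem \ref{T1}: in the non-proportional case the Mather set is nowhere dense in each fibre of $S^{g_1}M$.

\subsection{Entropy on the Mather set}\hfill\\
Let $a_{g_1,g_2}$ be the infinitesimal time change from $\phi^{g_1}$ to $\phi^{g_2}$, recalled in Section \ref{sec:orbit}. A \emph{zero-temperature limit} is a weak limit of equilibrium states of $r_na_{g_1,g_2}$ with $r_n\to\infty$.

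\begin{MainThm}[Section \ref{sec:thermo}]\label{T2}
Zero-temperature limits exist. Each of them is a measure of maximal entropy for the restriction of $\phi^{g_1}$ to $\M(g_1,g_2)$.
\end{MainThm}

\begin{MainThm}[Section \ref{sec:thermo}]\label{T3}
The equality $h_{top}(\phi^{g_1},\M(g_1,g_2))=h_{top}(\phi^{g_1})$ holds exactly when the marked length spectra are proportional.
\end{MainThm}

\subsection{Maximal stretching by an orbit equivalence}\hfill\\
The orbit equivalence is no longer needed for Theorem \ref{T1}, but it also has a short construction that avoids \cite{LT05}.

\begin{MainThm}[Theorem \ref{thm:orbit}]\label{T4}
There is a H\"older orbit equivalence $G\colon S^{g_1}M\to S^{g_2}M$, with
\[
G(\phi^{g_1}_tv)=\phi^{g_2}_{\tau(v,t)}G(v),
\]
such that $\tau(v,t)\le St$ for all $v$ and all $t\ge0$, and $\tau(v,t)=St$ for all $v\in\M(g_1,g_2)$ and all $t\in\R$.
\end{MainThm}

We replace each Busemann function of $g_2$ by the largest function below it that is $S$-Lipschitz for $g_1$. Step (1) shows both that this function is finite and that it depends in a Lipschitz way on the point at infinity. The resulting $G$ is a homeomorphism with H\"older inverse.

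\subsection{Lipschitz maps and the stretch locus}\hfill\\
Let $\Lip_{\id}$ be the set of Lipschitz maps $(M,g_1)\to(M,g_2)$ homotopic to the identity. Put
\[
L_m(f)=\int\|Df(v)\|_{g_2}\,dm(v),\qquad L_m(g_1,g_2)=\inf_{f\in\Lip_{\id}}L_m(f).
\]

\begin{MainThm}[Section \ref{sec:lip}]\label{T5}
If $m$ is maximally stretched, then $S\le L_m(g_1,g_2)$. If moreover $L_m(f)=S$ for some $f\in\Lip_{\id}$, then $f$ sends each $g_1$-geodesic in $\supp m$ onto the corresponding $g_2$-geodesic, up to parametrization.
\end{MainThm}

Let $L(g_1,g_2)$ be the least Lipschitz constant of a map in $\Lip_{\id}$, and call the maps attaining it \emph{best}. The \emph{stretch locus} $E(g_1,g_2)$ consists of the points $p\in M$ such that every best map has Lipschitz constant $L(g_1,g_2)$ on every neighborhood of $p$.

\begin{MainThm}[Section \ref{sec:lip}]\label{T6}
If $S=L(g_1,g_2)$, then the projection of $\M(g_1,g_2)$ to $M$ lies in $E(g_1,g_2)$.
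\end{MainThm}

The remaining theorem in the introduction of \cite{DK25} is a curvature criterion taken from Gu\'eritaud and Kassel \cite{GK17}. We do not revisit it.

\subsection{Related work}\hfill\\
Steps (1) and (2) have predecessors in two different subjects.

The inequality behind step (1), Proposition \ref{prop:sharp}, is a special case of a theorem of Cantrell and Reyes \cite[Theorem 1.1]{CR} on hyperbolic groups. They too perturb a group element by a bounded amount in order to compare displacement with translation length, a device familiar from \cite{AMS95}. The case needed here follows from a few lines of compactness and an inequality of Oreg\'on-Reyes \cite[Theorem 1.1]{OR18}. We reproduce his short proof of that inequality as Lemma \ref{lem:square}.

The idea that a one-sided bound can replace a continuous sub-action is due to Morris \cite{Mo07}, who used it to prove Bousch's subordination principle. A subadditive version for minimal systems appears in \cite[Section 3]{Mo10}, where returns of a generic orbit are counted using the theorems of Birkhoff and Kingman. Lemma \ref{lem:blocks} is an integrated, quantitative form of this idea that needs neither theorem.

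Other constructions of sub-actions for flows are given in \cite{PS04,ST22,CSW24}. The one by Su and Thieullen \cite{ST22} uses a Lax--Oleinik semigroup and is the closest in spirit to Section \ref{sec:orbit}. Our formula is McShane's Lipschitz envelope \cite{McS34}, and its regularity comes from the strong hyperbolicity of Nica and \v{S}pakula \cite{NS16}. Averaging along orbits to obtain an injective orbit equivalence goes back to Gromov \cite{Gr00}. The zero-temperature argument of Section \ref{sec:thermo} is the standard one, also used in \cite{DK25}.

\subsection{Structure of the note}
\begin{itemize}
\item Section \ref{sec:stretch} recalls the geodesic stretch and carries out step (1).
\item Section \ref{sec:mather} completes the proof of Theorem \ref{T1} and then proves Theorem \ref{T4}.
\item Section \ref{sec:thermo} proves Theorems \ref{T2} and \ref{T3}.
\item Section \ref{sec:lip} proves Theorems \ref{T5} and \ref{T6}.
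\end{itemize}

\subsection{Notation}\hfill
\begin{center}
\begin{tabular}{ll}
\hline
Symbol & Meaning\\
\hline
$X$, $\Gamma$, $o$ & universal cover of $M$, deck group, a base point in $X$\\
$d_i$ & distance on $X$ defined by $g_i$\\
$|\gamma|_i$ & displacement $d_i(o,\gamma o)$\\
$\ell_i(\gamma)$ & $\lim_k|\gamma^k|_i/k$, equal to $\ell_{g_i}([\gamma])$ for $\gamma\ne e$\\
$\phi$, $\pi$ & geodesic flow of $g_1$, footpoint projection\\
$c_v$, $v_\pm$ & geodesic in $X$ with initial vector $v$, its endpoints at infinity\\
$\mathcal P$ & compact space of $\phi$-invariant probability measures on $S^{g_1}M$\\
\hline
\end{tabular}
\end{center}
\smallskip
Functions on $S^{g_1}M$ are identified with $\Gamma$-invariant functions on $S^{g_1}X$.

\section{Geodesic stretch}\label{sec:stretch}

\subsection{Background}\label{sec:basics}\hfill\\
Since $M$ is compact, $d_1$ and $d_2$ are bi-Lipschitz equivalent. Hence $0<S<\infty$, and both metrics define the same compactification $X\cup\partial X$, on which $\Gamma$ acts by homeomorphisms. Sequences at bounded distance from each other have the same limits in $\partial X$. We use the following classical facts for $d=d_1$ and $d=d_2$; see \cite[II.8 and III.H]{BH99} and \cite{GH90}.
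\begin{itemize}
\item[(F1)] There is $\delta\ge0$ such that, for all $x,y,z,w\in X$,
\[
d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\,d(x,w)+d(y,z)\}+2\delta .
\]
\item[(F2)] If $x_n$ and $y_n$ converge to distinct points of $\partial X$, then the sequence $d(x_n,o)+d(o,y_n)-d(x_n,y_n)$ is bounded.
\item[(F3)] For each $x\in X$, the map $v\mapsto v_+$ is a homeomorphism from the unit sphere at $x$ to $\partial X$. Every $\Gamma$-orbit in $\partial X$ is dense.
\end{itemize}

For $v\in S^{g_1}X$ and $t\ge0$ put $a(v,t)=d_2(c_v(0),c_v(t))$. This function is continuous and $\Gamma$-invariant, and the triangle inequality gives
\[
a(v,s+t)\le a(v,s)+a(\phi_sv,t).
\]

\begin{definition}[\cite{Kn95,DK25}]
The \emph{geodesic stretch} of $m\in\mathcal P$ is
\[
I_m=\lim_{t\to\infty}\frac1t\int a(v,t)\,dm(v)=\inf_{t>0}\frac1t\int a(v,t)\,dm(v).
\]
We call $m$ \emph{maximally stretched} if $I_m=S$. The \emph{Mather set} $\M=\M(g_1,g_2)$ is the closure of the union of the supports of these measures.
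\end{definition}

The limit equals the infimum by Fekete's lemma. In particular, $m\mapsto I_m$ is upper semicontinuous. The measure carried by the closed $g_1$-geodesic of $\gamma$ has stretch $\ell_2(\gamma)/\ell_1(\gamma)$. Any weak limit of such measures whose ratios tend to $S$ therefore has $I_m\ge S$. The next subsection gives $I_m\le S$ for all $m$. Thus $S=\max_m I_m$, and $\M$ is a nonempty closed invariant set.

\subsection{Comparing the two distances}\hfill

\begin{lemma}[\cite{OR18}]\label{lem:square}
For every $\gamma\in\Gamma$ we have $\ell_2(\gamma)\ge|\gamma^2|_2-|\gamma|_2-2\delta$.
\end{lemma}

\begin{proof}
Put $p_k=|\gamma^k|_2$ and $\kappa=p_2-p_1-2\delta$. We may assume $\kappa>0$. Applied to $o,\gamma^2o,\gamma o,\gamma^{k+1}o$, fact (F1) reads
\[
p_k+\kappa\le\max\{p_{k-1},p_{k+1}\}\qquad(k\ge1).
\]
If $p_{k-1}\le p_k$, this forces $p_{k+1}\ge p_k+\kappa$. Since $p_0=0\le p_1$, induction gives $p_{k+1}\ge p_k+\kappa$ for all $k\ge1$. Hence $\ell_2(\gamma)\ge\kappa$.
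\end{proof}

\begin{proposition}[cf.\ \cite{CR}]\label{prop:sharp}
There is $C\ge0$ such that
\[
d_2(x,y)\le S\,d_1(x,y)+C\qquad\text{for all }x,y\in X.
\]
\end{proposition}

\begin{proof}
By cocompactness it suffices to bound $|\gamma|_2-S|\gamma|_1$ from above on $\Gamma$. Suppose that this quantity tends to $+\infty$ along a sequence $\gamma_n$. Along a subsequence, $\gamma_no\to\xi$ and $\gamma_n^{-1}o\to\eta$ with $\xi,\eta\in\partial X$.

By (F3) there is $\alpha\in\Gamma$ with $\alpha\xi\ne\eta$. Replacing $\gamma_n$ by $\alpha\gamma_n$ changes $|\gamma_n|_i$ by at most $|\alpha|_i$, replaces $\xi$ by $\alpha\xi$, and keeps $\eta$. So we may assume $\xi\ne\eta$. Then (F2) gives a constant $c$ with
\[
|\gamma_n^2|_2=d_2(\gamma_n^{-1}o,\gamma_no)\ge2|\gamma_n|_2-c .
\]
By Lemma \ref{lem:square} and the definition of $S$,
\[
|\gamma_n|_2-c-2\delta\le\ell_2(\gamma_n)\le S\ell_1(\gamma_n)\le S|\gamma_n|_1 ,
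\]
which contradicts the choice of $\gamma_n$.
\end{proof}

We keep this constant $C$ for the rest of the note.

\section{Maximal stretch and the Mather set}\label{sec:mather}

\subsection{The defect is bounded on the Mather set}\hfill\\
Define the \emph{defect} by $D(v,t)=St-a(v,t)$ for $t\ge0$. Proposition \ref{prop:sharp} and the triangle inequality give
\begin{equation}\label{eq:D}
D(v,t)\ge-C,\qquad D(v,s+t)\ge D(v,s)+D(\phi_sv,t).
\end{equation}
Moreover, $\frac1t\int D(v,t)\,dm\to S-I_m$ as $t\to\infty$. We write $x^+=\max\{x,0\}$.

\begin{lemma}\label{lem:blocks}
For every $m\in\mathcal P$ and every $T>0$,
\[
\int\bigl(D(v,T)-C\bigr)^+dm(v)\le T\,(S-I_m).
\]
\end{lemma}

\begin{proof}
Fix $v$ and $n\ge1$. For $0\le k<n$, call the block $[kT,(k+1)T]$ \emph{slow} if $D(\phi_{kT}v,T)>C$. If there are $p$ slow blocks, the rest of $[0,nT]$ consists of $p+1$ intervals, some possibly of length zero. Each of these has defect at least $-C$. By \eqref{eq:D},
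\begin{align*}
D(v,nT)&\ge\sum_{k\text{ slow}}D(\phi_{kT}v,T)-(p+1)C\\
&=\sum_{k=0}^{n-1}\bigl(D(\phi_{kT}v,T)-C\bigr)^+-C .
\end{align*}
Integrate against the invariant measure $m$, divide by $n$, and let $n\to\infty$.
\end{proof}

\begin{corollary}\label{cor:bounded}
We have $|D(v,t)|\le C$ for all $v\in\M$ and $t\ge0$. A measure $m\in\mathcal P$ is maximally stretched if and only if $\supp m\subset\M$.
\end{corollary}

\begin{proof}
If $I_m=S$, the continuous function $(D(\cdot,t)-C)^+$ has integral zero, so it vanishes on $\supp m$. By continuity it vanishes on $\M$. Conversely, if $\supp m\subset\M$, then $\int D(v,t)\,dm$ is bounded in $t$, so $I_m=S$.
\end{proof}

\subsection{Nowhere density}\label{sec:nowhere}\hfill

\begin{theorem}\label{thm:main}
If the marked length spectra are not proportional, then $\M$ is nowhere dense in $S^{g_1}M$, and its intersection with each fibre is nowhere dense in that fibre. If they are proportional, then $\M=S^{g_1}M$.
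\end{theorem}

\begin{proof}
Suppose the spectra are not proportional. Then some $\gamma\in\Gamma$ satisfies $\ell_2(\gamma)<S\ell_1(\gamma)$. Write $\ell=\ell_1(\gamma)$, let $c$ be the $g_1$-axis of $\gamma$, so that $c(t+\ell)=\gamma c(t)$, and let $\xi=c(+\infty)$. If $v_+=\xi$, then $c_v(t)$ and $c(t)$ stay at bounded distance for $t\ge0$. Hence $a(v,k\ell)=|\gamma^k|_2+O(1)$, and
\[
\lim_{k\to\infty}\frac{D(v,k\ell)}{k}=S\ell_1(\gamma)-\ell_2(\gamma)>0 .
\]
Since $D$ is $\Gamma$-invariant, $D(v,\cdot)$ is unbounded whenever $v_+\in\Gamma\xi$. By Corollary \ref{cor:bounded}, no such vector projects into $\M$. By (F3), these vectors are dense in every fibre. As $\M$ is closed, the first assertion follows.

Suppose the spectra are proportional. Then $\ell_2=S\ell_1$, so $S(g_2,g_1)=1/S$. Proposition \ref{prop:sharp} with the metrics exchanged gives $d_1\le d_2/S+C'$ for some $C'$, that is, $D\le SC'$. Thus $D$ is bounded and every $m\in\mathcal P$ is maximally stretched. The Liouville measure has full support, so $\M=S^{g_1}M$.
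\end{proof}

This proves Theorem \ref{T1}.

\subsection{An explicit orbit equivalence}\label{sec:orbit}\hfill\\
Multiplying $g_2$ by a constant only rescales $d_2$, $S$ and $g_2$-time by a common factor. We may therefore assume that $g_2$ has curvature at most $-1$. Its Busemann cocycle is
\[
\beta_\xi(x,y)=\lim_{z\to\xi}\bigl(d_2(x,z)-d_2(y,z)\bigr).
\]
Put $b(v,t)=\beta_{v_+}(c_v(0),c_v(t))$. The \emph{infinitesimal time change} is the continuous function $a_{g_1,g_2}(v)=\partial_t b(v,t)|_{t=0}$, and $b(v,t)=\int_0^ta_{g_1,g_2}(\phi_sv)\,ds$.

We use three more standard facts.
\begin{itemize}
\item[(F4)] (Morse lemma, \cite[III.H.1.7]{BH99}.) There is $R$ such that every $g_1$-geodesic segment lies within $d_2$-distance $R$ of the $g_2$-segment with the same endpoints.
\item[(F5)] (\cite[Theorems 4.2 and 5.1]{NS16}.) For each $x\in X$, the function
\[
\rho_x(y,z)=\exp\tfrac12\bigl(d_2(y,z)-d_2(x,y)-d_2(x,z)\bigr)
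\]
extends continuously to $X\cup\partial X$ and satisfies the triangle inequality. On $\partial X$ it is the visual metric.
\item[(F6)] (\cite{Bou95}, \cite[III.H.3]{BH99}, \cite{PPS15}.) Give $\partial X$ the metric $\rho_o$. For $g=g_1$ or $g_2$, with Busemann cocycle $\beta^g$, the Hopf coordinates $v\mapsto(v_-,v_+,\beta^g_{v_+}(o,\pi v))$ identify $S^gX$ with $\{(\xi,\eta):\xi\ne\eta\}\times\R$. This map and its inverse are locally H\"older, and the geodesic flow becomes translation in $\R$.
\end{itemize}

\begin{lemma}\label{lem:busemann}
For $t\ge0$ we have $a(v,t)-2R\le b(v,t)\le a(v,t)$. Consequently $\int a_{g_1,g_2}\,dm=I_m$ and $\int b(v,t)\,dm=tI_m$ for all $m\in\mathcal P$.
\end{lemma}

\begin{proof}
For $s\ge t$, fact (F4) and the triangle inequality give
\[
a(v,t)-2R\le d_2(c_v(0),c_v(s))-d_2(c_v(t),c_v(s))\le a(v,t).
\]
Let $s\to\infty$ to get the first claim. By invariance, $\int b(v,t)\,dm=t\int a_{g_1,g_2}\,dm$. Dividing by $t$ and letting $t\to\infty$ gives the rest.
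\end{proof}

For $x\in X$ and $\xi\in\partial X$ define
\begin{align*}
u(x,\xi)&=\sup_{y\in X}\bigl(\beta_\xi(y,x)-S\,d_1(y,x)\bigr),\\
w(x,\xi)&=\beta_\xi(o,x)-u(x,\xi)=\inf_{y\in X}\bigl(\beta_\xi(o,y)+S\,d_1(y,x)\bigr).
\end{align*}

\begin{lemma}\label{lem:envelope}
The function $u$ is $\Gamma$-invariant and $0\le u\le C$. The function $w$ is $S$-Lipschitz in $x$ for $d_1$, and it is locally Lipschitz on $X\times\partial X$.
\end{lemma}

\begin{proof}
Invariance is clear. Taking $y=x$ gives $u\ge0$, and $u\le C$ follows from $\beta_\xi(y,x)\le d_2(y,x)$ and Proposition \ref{prop:sharp}. As an infimum of $S$-Lipschitz functions, $w(\cdot,\xi)$ is $S$-Lipschitz.

The definitions give $e^{\beta_\xi(y,x)/2}=e^{d_2(x,y)/2}\rho_x(y,\xi)$, and so
\[
e^{u(x,\xi)/2}=\sup_{y\in X}\;e^{(d_2(x,y)-S\,d_1(x,y))/2}\,\rho_x(y,\xi).
\]
Each coefficient is at most $e^{C/2}$ by Proposition \ref{prop:sharp}. Each $\rho_x(y,\cdot)$ is $1$-Lipschitz for $\rho_x$ by (F5). Since $u\ge0$, taking logarithms gives
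\[
|u(x,\xi)-u(x,\eta)|\le2e^{C/2}\rho_x(\xi,\eta).
\]
In the same way, $\beta_\xi(o,x)=d_2(o,x)+2\log\rho_x(o,\xi)$ is Lipschitz in $\xi$, locally uniformly in $x$, because $\rho_x(o,\xi)\ge e^{-d_2(o,x)}$. Finally, $\rho_x\le e^{d_2(o,x)}\rho_o$, which proves the last claim.
\end{proof}

\begin{theorem}\label{thm:orbit}
There are a bi-H\"older homeomorphism $G\colon S^{g_1}M\to S^{g_2}M$ and a H\"older function $k\colon S^{g_1}M\to(0,S]$, equal to $S$ on $\M$, such that
\[
G(\phi_tv)=\phi^{g_2}_{\tau(v,t)}G(v),\qquad\tau(v,t)=\int_0^tk(\phi_sv)\,ds .
\]
\end{theorem}

\begin{proof}
Write $u(v)=u(\pi v,v_+)$ and $w(v)=w(\pi v,v_+)$. Choose $T$ so large that $a(v,T)>2R+C$ for all $v$. Set
\begin{align*}
W(v)&=\frac1T\int_0^Tw(\phi_sv)\,ds,\\
k(v)&=\frac{w(\phi_Tv)-w(v)}{T}=\frac{b(v,T)+u(v)-u(\phi_Tv)}{T}.
\end{align*}
Both functions are locally H\"older, and $W(\phi_tv)-W(v)=\int_0^tk(\phi_sv)\,ds$.

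The first formula for $k$ and Lemma \ref{lem:envelope} show that $k\le S$. The second formula and Lemma \ref{lem:busemann} show that $k$ is $\Gamma$-invariant, that $k>0$, and that $\int k\,dm=I_m$ for all $m\in\mathcal P$. Hence $k=S$ on the support of every maximally stretched measure, and therefore on $\M$.

Let $G(v)\in S^{g_2}X$ be the vector with Hopf coordinates $(v_-,v_+,W(v))$. It satisfies the stated relation with the flows. It is $\Gamma$-equivariant, because
\[
\beta_{v_+}(\pi v,\pi G(v))=W(v)-\beta_{v_+}(o,\pi v)=\frac1T\int_0^T\bigl(b(v,s)-u(\phi_sv)\bigr)\,ds
\]
is $\Gamma$-invariant. In Hopf coordinates, $G$ has the form $(\xi,\eta,t)\mapsto(\xi,\eta,W)$, where $W$ is locally H\"older and $0<\min k\le\partial_tW\le S$. So $G$ is a bijection, and $G$ and $G^{-1}$ are locally H\"older. Passing to the compact quotients finishes the proof.
\end{proof}

This proves Theorem \ref{T4}.

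\section{The Mather set and thermodynamic formalism}\label{sec:thermo}

We use the following classical results for $\phi$; see \cite{Bo74,BR75,Wa82}. The metric entropy $m\mapsto h_m$ is upper semicontinuous on $\mathcal P$. The topological entropy of a closed invariant set is the supremum of $h_m$ over the invariant probability measures it carries. The flow has a unique measure of maximal entropy, and this measure has full support.

By Lemma \ref{lem:busemann}, an equilibrium state $m_r$ of $ra_{g_1,g_2}$ is a maximizer of $h_m+rI_m$ on $\mathcal P$.

\begin{proof}[Proof of Theorem \ref{T2}]
Equilibrium states and their weak limits exist by semicontinuity and compactness. Let $m$ be maximally stretched and $r>0$. Then
\[
h_{m_r}-h_m\ge r\,(S-I_{m_r})\ge0 .
\]
Thus $h_{m_r}\ge h_m$ and $I_{m_r}\ge S-h_{top}(\phi)/r$. By upper semicontinuity, every zero-temperature limit $m_+$ satisfies $I_{m_+}=S$ and $h_{m_+}\ge h_m$. By Corollary \ref{cor:bounded}, the maximally stretched measures are exactly the invariant probability measures on $\M$. Hence $m_+$ is carried by $\M$ and $h_{m_+}=h_{top}(\phi,\M)$.
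\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
If $h_{top}(\phi,\M)=h_{top}(\phi)$, then $m_+$ is the measure of maximal entropy of the whole flow. It has full support, so $\M=S^{g_1}M$. The converse implication is trivial. By Theorem \ref{thm:main}, $\M=S^{g_1}M$ exactly when the spectra are proportional.
\end{proof}

\section{The Mather set and Lipschitz maps}\label{sec:lip}

Let $f\in\Lip_{\id}$. Lifting a homotopy from the identity gives a $\Gamma$-equivariant lift $\tilde f$. It has the same Lipschitz constant as $f$ and lies at bounded distance from the identity. Put
\[
a_f(v,t)=d_2\bigl(\tilde f(c_v(0)),\tilde f(c_v(t))\bigr),
\]
and let $\Lambda_f(v,t)$ be the $g_2$-length of $\tilde f\circ c_v|_{[0,t]}$.

As in \cite{DK25}, $Df(v)$ means the derivative of $f$ along the geodesic of $v$. It exists at almost every time on each orbit. By Fubini's theorem and invariance, it exists $m$-almost everywhere for every $m\in\mathcal P$, and $\int\Lambda_f(v,t)\,dm=tL_m(f)$.

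\begin{lemma}\label{lem:lip}
For all $m\in\mathcal P$ and $t>0$,
\[
tI_m\le\int a_f(v,t)\,dm\le\int\Lambda_f(v,t)\,dm=tL_m(f).
\]
\end{lemma}

\begin{proof}
The function $t\mapsto\int a_f(v,t)\,dm$ is subadditive and differs from $\int a(v,t)\,dm$ by a bounded amount. Fekete's lemma gives the first inequality. The second holds because length is at least distance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
For maximally stretched $m$, Lemma \ref{lem:lip} gives $S\le L_m(f)$ for every $f$. Suppose equality holds, and fix $t>0$. Then $\Lambda_f(\cdot,t)=a_f(\cdot,t)$ almost everywhere. Length is lower semicontinuous, so the set $\{\Lambda_f(\cdot,t)\le a_f(\cdot,t)\}$ is closed and contains $\supp m$.

This holds for every $t$, and $\supp m$ is invariant. Hence, for $v$ projecting into $\supp m$, the curve $\tilde f\circ c_v$ minimizes length on every compact interval. It stays at bounded distance from $c_v$, so it traces the $g_2$-geodesic from $v_-$ to $v_+$.
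\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
Let $f$ be a best map, so that $a_f(v,t)\le St$ everywhere. If $m$ is maximally stretched, Lemma \ref{lem:lip} gives $\int a_f(v,t)\,dm\ge St$. By continuity, $a_f(v,t)=St$ on $\supp m$, and hence on $\M$. For small $t$, the distances involved are the same in $M$ as in $X$. So for $v\in\M$, the map $f$ has Lipschitz constant $S=L(g_1,g_2)$ on every neighborhood of $\pi v$. Since $f$ was an arbitrary best map, $\pi v\in E(g_1,g_2)$.
\end{proof}

\end{document}
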